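\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem*{notation}{Notation}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}

\title{\bf INFINITE ENTROPY OF ENTIRE TRANSCENDENTAL FUNCTIONS FROM MONTEL'S THEOREM}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorem of Wendt and of Benini, Forn{\ae}ss and Peters that every entire transcendental function has infinite topological entropy. The theorems of Montel and Picard yield a bounded set in which every point has many well separated preimages, and hence compact invariant sets of arbitrarily large entropy. The same construction works for all functions, and it needs no islands, no polynomial-like mappings and no discussion of critical points.
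\end{abstract}

\section{Introduction}

Throughout, $h(f)$ denotes topological entropy in the sense of Bowen \cite{Bowen}, which does not require a compact space. Wendt \cite[Theorem 6.1]{Wendt} proved that $h(f)=\infty$ for every entire transcendental function $f$. He distinguishes whether or not the family $f(nz)/n$ is quasi-normal. In the first case he uses the straightening theorem and the entropy of polynomials, in the second the Ahlfors five islands theorem. The same dichotomy is used for H\'enon maps in \cite{ABFP}. An independent proof is due to Benini, Forn{\ae}ss and Peters \cite{BFP}. They construct, by hyperbolic estimates in three separate cases, a bounded set which covers itself many times, counted with multiplicity. A further argument then controls the critical points.

We keep the aim of finding a set which covers itself, but we produce preimages which are separated from the outset. The main step is to look for the preimages of a large value $a$ at the scale where the maximum modulus of $f$ equals $|a|$, and not at the scale $|a|$. This removes the case distinctions. We first recall the definitions.

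\begin{definition}
Let $f$ be a continuous self-map of a topological space $Y$, let $A\subseteq Y$, and let $\xi$ be a finite open cover of $Y$. For $D\subseteq Y$ let $n_\xi(D)$ be the supremum of all $k\geq 0$ such that each of the sets $f^\ell(D)$, $0\leq \ell<k$, lies in a member of $\xi$. Let $h_\xi(f,A)$ be the infimum of all $s>0$ for which $A$ has countable covers $(D_j)$ with $\sum_j e^{-s\,n_\xi(D_j)}$ arbitrarily small. Put $h(f,A):=\sup_\xi h_\xi(f,A)$. The {\bf topological entropy} of $f$ is $h(f):=h(f,Y)$.
\end{definition}

On compact metric spaces this is the usual entropy, see \cite[Proposition 1]{Bowen} and \cite[Chapter 7]{Walters}. Thus, if $f:\C\to\C$ is continuous and $X\neq\emptyset$ is compact with $f(X)\subseteq X$, then
\[
 h(f|_X)=\sup_{\delta>0}\ \limsup_{k\to\infty}\frac1k\log s(k,\delta).
\]
Here $s(k,\delta)$ is the largest size of a {\bf $(k,\delta)$-separated} subset of $X$, that is, a subset in which any two distinct points $x,y$ satisfy $|f^\ell(x)-f^\ell(y)|\geq\delta$ for some $0\leq\ell<k$.

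\begin{lemma}\label{restrict}
For such $f$ and $X$, and for $X\subseteq A\subseteq\C$, we have $h(f,A)\geq h(f|_X)$.
\end{lemma}

\begin{proof}
A finite cover $\eta$ of $X$ by relatively open sets gives the finite open cover $\xi:=\{E\cup(\C\setminus X):E\in\eta\}$ of $\C$. Since $f(X)\subseteq X$, we have $n_\eta(D\cap X)\geq n_\xi(D)$ for all $D\subseteq\C$. Hence $h_\eta(f|_X,X)\leq h_\xi(f,A)$.
\end{proof}

\section{Backward orbits and entropy}

We bound the entropy from below by counting backward orbits. This is the easy part of the method of Misiurewicz and Przytycki \cite{MP}, which is also used in \cite{BFP}.

\begin{lemma}\label{count}
Let $f:\C\to\C$ be continuous, $N\in\N$, $\delta>0$, and let $K\subseteq\C$ be non-empty and bounded. Suppose that
\begin{equation}\tag{$*$}
 \text{every point of $K$ has $N$ preimages in $K$ at mutual distances $\geq\delta$.}
\end{equation}
Then there is a non-empty compact set $X\subseteq\overline K$ with $f(X)=X$ and $h(f|_X)\geq\log N$. The set $X$ also satisfies $(*)$.
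\end{lemma}

\begin{proof}
Passing to convergent subsequences shows that $\overline K$ satisfies $(*)$. So the decreasing compact sets $X_k:=\{z: z,f(z),\dots,f^k(z)\in\overline K\}$ are non-empty. Their intersection $X$ is non-empty and compact, and $f(X)\subseteq X$. A point of $\overline K$ which is mapped into $X$ lies in $X$. Hence $X$ satisfies $(*)$, and $f(X)=X$.

If we replace each point of a $(k,\delta)$-separated subset of $X$ by its $N$ preimages from $(*)$, we obtain a $(k+1,\delta)$-separated subset of $X$. Thus $s(k+1,\delta)\geq N\,s(k,\delta)$, and $h(f|_X)\geq\log N$.
\end{proof}

\section{Montel's theorem and the maximum modulus}

From now on $f$ is an entire transcendental function and $M(t):=\max_{|z|=t}|f(z)|$. The function $M$ is continuous and increasing. We use three classical theorems, see \cite[Chapters VI and XII]{Conway}.
\begin{itemize}
\item (Montel) Every sequence of holomorphic functions on a domain which omit $0$ and $1$ has a subsequence converging locally uniformly, either to a holomorphic function or to $\infty$.
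\item (Picard) The function $f$ takes every complex value, with at most one exception, infinitely often.
\item (Hadamard) $\log M(t)$ is a convex function of $\log t$.
\end{itemize}
The next two lemmas are well known consequences. The first is a form of Schottky's theorem.

\begin{lemma}\label{schottky}
Let $\Omega\subseteq\C$ be a domain, $\Gamma\subseteq\Omega$ compact, $z_0\in\Omega$ and $c>0$. There is a $C>0$ such that every holomorphic $g:\Omega\to\C\setminus\{0,1\}$ with $|g(z_0)|\leq c$ satisfies $|g|\leq C$ on $\Gamma$.
\end{lemma}

\begin{proof}
Otherwise there are such functions $g_m$ with $\max_\Gamma|g_m|\to\infty$. No subsequence converges locally uniformly to a holomorphic function, and none tends to $\infty$ at $z_0$. This contradicts Montel's theorem.
\end{proof}

\begin{lemma}\label{growth}
We have $M(t)/t\to\infty$ and $M(2t)/M(t)\to\infty$ as $t\to\infty$.
\end{lemma}

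\begin{proof}
Infinitely many Taylor coefficients of $f$ are non-zero, so Cauchy's estimates give $M(t)/t^p\to\infty$ for every $p\in\N$. By Hadamard's theorem, $M(2t)/M(t)$ is non-decreasing. If it were bounded by $2^p$, then $M(2^k)\leq 2^{kp}M(1)$ for all $k$, a contradiction.
\end{proof}

\begin{notation}
Two points $z,w\in\C$ are called {\bf $\eps$-apart} if
\[
 |z-w|>\eps\max\{|z|,|w|\}.
\]
This relation is preserved when both points are multiplied by the same $t>0$.
\end{notation}

Rescaling by the maximum modulus, together with Lemma~\ref{growth}, was used by Bergweiler \cite{Bergweiler} to obtain sequences which are not quasi-normal. The following proposition is a quantitative version of that idea. What matters for us is that the same $\eps$ occurs in the hypothesis and in the conclusion.

\begin{proposition}\label{key}
Let $n\geq2$ be an integer and $\eps:=\frac1{12n}$. There is a $\rho>1$ with the following property. If $a,b\in\C$ are $\eps$-apart and $|a|\geq\max\{|b|,\rho\}$, then $f^{-1}(\{a,b\})$ contains $n$ pairwise $\eps$-apart points of the annulus $\{1<|z|<|a|\}$.
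\end{proposition}

\begin{proof}
Let $\omega:=e^{2\pi i/n}$. For $j,k\in\{1,\dots,n\}$ consider the circles and radial segments
\[
 \Gamma_j:=\{z:|z|=2+j/n\},\qquad L_k:=\{s\,\omega^k:1\leq s\leq3\},
\]
and let $U_j$ and $V_k$ be their open $\frac1{3n}$-neighbourhoods. These neighbourhoods lie in $\{\frac12<|z|<4\}$. Two different circles have distance at least $\frac1n$, and two different segments have distance at least $|\omega-1|\geq\frac4n$. So points from two different $U_j$, or from two different $V_k$, have distance greater than $\frac1{3n}=4\eps$ and are $\eps$-apart.

Every segment meets every circle, so each $U_j\cup V_k$ is a domain. Apply Lemma~\ref{schottky} with $\Omega=U_j\cup V_k$, $\Gamma=\Gamma_j$, $z_0=\omega^k$ and $c=2/\eps$, and let $C$ be the largest of the $n^2$ constants. By Lemma~\ref{growth} there is a $t_0\geq2$ with
\[
 M(t)\geq4t\quad\text{and}\quad M(2t)>(2C+1)M(t)\qquad\text{for all }t\geq t_0.
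\]
Put $\rho:=M(t_0)$.

Given $a$ and $b$, choose $t\geq t_0$ with $M(t)=|a|$ and set
\[
 g(z):=\frac{f(tz)-a}{b-a}.
\]
Since $\eps M(t)<|b-a|\leq2M(t)$, we have for all $j$ and $k$
\[
 |g(\omega^k)|\leq\frac2\eps
 \qquad\text{and}\qquad
 \max_{\Gamma_j}|g|\geq\frac{M(2t)-M(t)}{2M(t)}>C.
\]
By the choice of $C$, the set $Z:=g^{-1}(\{0,1\})$ meets $U_j\cup V_k$ for every pair $(j,k)$. So $Z$ meets every $U_j$, or it misses one of them and then meets every $V_k$. Therefore $Z$ contains pairwise $\eps$-apart points $z_1,\dots,z_n$ with $\frac12<|z_m|<4$. The points $tz_m$ are pairwise $\eps$-apart, they are mapped by $f$ into $\{a,b\}$, and $1\leq t/2<|tz_m|<4t\leq|a|$.
\end{proof}

\section{The main result}

\begin{theorem}\label{main}
Let $f$ be an entire transcendental function. For every $N\in\N$ there is a non-empty compact set $X\subseteq\C$ with $f(X)=X$ and $h(f|_X)\geq\log N$. In particular $h(f)=\infty$.
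\end{theorem}

\begin{proof}
By Picard's theorem we may assume, after conjugating by a translation, that every $w\neq0$ has infinitely many preimages. Let $\eps$ and $\rho$ be given by Proposition~\ref{key} for $n=2N+1$. For $R>1$ let $G_R$ be the set of all $w\in\C$ which have $N+1$ pairwise $\eps$-apart preimages in $\{1<|z|<R\}$.

The sets $G_R$ increase with $R$. They are open, because $f$ is an open map and all inequalities involved are strict. Every $w\neq0$ lies in some $G_R$: the set $f^{-1}(w)$ is unbounded, and two points $z,z'$ with $|z'|>2|z|$ are $\eps$-apart. By compactness we can fix $R>\rho$ with
\[
 \{1\leq|w|\leq\rho\}\subseteq G_R.
\]
Put $Q:=\{1\leq|w|\leq R\}$ and $K:=Q\cap G_R$. Then $K$ is non-empty and bounded.

We claim that no two points of $Q\setminus K$ are $\eps$-apart. Suppose that $a,b$ are such points, with $|b|\leq|a|$. Since $a\notin G_R$, we have $\rho<|a|\leq R$. By Proposition~\ref{key}, there are $2N+1$ pairwise $\eps$-apart points in $\{1<|z|<R\}$ which are mapped into $\{a,b\}$. At least $N+1$ of them have the same image. Hence $a\in G_R$ or $b\in G_R$, a contradiction.

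Now let $w\in K$. It has $N+1$ pairwise $\eps$-apart preimages in $Q$, and by the claim at most one of them lies outside $K$. So $N$ of them lie in $K$, and their mutual distances exceed $\eps$ because their moduli exceed $1$. Lemma~\ref{count} with $\delta=\eps$ gives the set $X$. Since $N$ is arbitrary, Lemma~\ref{restrict} gives $h(f)=\infty$.
\end{proof}

\begin{remarks}\leavevmode
\begin{enumerate}
\item[(i)] Theorem~\ref{main} gives infinite entropy for every notion of entropy on $\C$ which is at least the usual entropy of each compact invariant subset. This covers the alternative definitions allowed in \cite[Remarks 6.2]{Wendt} and the definitions used in \cite{ABFP,BFP}.

\item[(ii)] The set $X$ can be chosen in the Julia set $J(f)$. Let $N\geq2$. If $X$ did not meet $J(f)$, the iterates of $f$ would be equicontinuous on $X$. Then $s(k,\delta)$ would be bounded in $k$ for each $\delta$, and $h(f|_X)=0$. So the compact set $X\cap J(f)$ is non-empty. It satisfies $(*)$, because $X$ does and $f^{-1}(J(f))\subseteq J(f)$, and we can apply Lemma~\ref{count} to it. By Lemma~\ref{restrict} we get $h(f,J(f))=\infty$, whether or not $f$ has wandering domains.
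\end{enumerate}
\end{remarks}

\end{document}
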